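\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Rigidity of pseudo-rotations by comparing areas]{Quantitative rigidity of pseudo-rotations on the two-torus by comparing areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Wang and Zhou proved that an area-preserving H\"older pseudo-rotation of $\T^2$ with a super-Liouvillean rotation vector is exponentially $C^0$-rigid if its deviations are $O(n^\delta)$ with $\delta<\frac12$. We prove this in half a page: the iterates of a free disk in the plane are disjoint, and they move too slowly to have room. We also give short proofs of their two companion theorems, on semi-irrational pseudo-rotations and on skew products, the latter under a weaker arithmetic condition. An appendix extends the results on pseudo-rotations to all $\delta<1$.
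\end{abstract}

\maketitle

\section{Introduction}

\subsection{From deviation bounds to rigidity}

Poincar\'e showed that a circle homeomorphism with irrational rotation number is semi-conjugate to a rotation. On $\T^2$, J\"ager \cite{Jag} found an analogue for conservative pseudo-rotations with bounded mean motion. A related question is whether a pseudo-rotation has iterates converging to the identity, as every translation does. On the disk, Bramham \cite{Bra} proved this for sufficiently Liouvillean rotation numbers, and Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ} reached all non-Brjuno numbers using free disks. Wang and Zhang \cite{WZ} carried that method to $\T^2$ under bounded mean motion. In 2026, Chang, Wang and Zhou \cite{CWZ} allowed the deviations to grow like a power of time. The purpose of this paper is to give simpler proofs of their theorems.

Let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ isotopic to the identity, and let $F$ be a lift to $\R^2$. One calls $f$ a \emph{pseudo-rotation} with rotation vector $\omega$ if $(F^n-\id)/n\to\omega$ uniformly. It is \emph{irrational} if $\omega\notin\Q^2$, and \emph{semi-irrational} if moreover $1,\omega_1,\omega_2$ are rationally dependent.

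\begin{definition}[\cite{CWZ}]
Let $C>0$ and $\delta\in[0,1)$. The pseudo-rotation $f$ has \emph{$(C,\delta)$-deviation} if
\begin{equation}\label{eq:dev}
|F^n(x)-x-n\omega|\le Cn^\delta\qquad(x\in\R^2,\ n\ge1).
\end{equation}
\end{definition}

In \cite{CWZ} the left side is divided by $n$ and bounded by $CN^{\delta-1}$ for all $n\ge N$, which is equivalent. Bounded mean motion is the case $\delta=0$.

A map is \emph{$C^r$-rigid} if $d_{C^r}(f^{n_j},\id)\to0$ for some $n_j\to\infty$. The rate is \emph{polynomial}, \emph{superpolynomial} or \emph{exponential} if this distance is, respectively, $O(n_j^{-c})$ for some $c>0$, $O(n_j^{-c})$ for all $c>0$, or $O(e^{-cn_j})$ for some $c>0$. The main result is \cite[Theorem 1]{CWZ}.

\begin{maintheorem}\label{thm:1}
Let $f$ be an area-preserving irrational pseudo-rotation of $\T^2$ with $(C,\delta)$-deviation, where $\delta<\frac12$. If $f$ is $a$-H\"older for some $a\in(0,1]$ and
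\begin{equation}\label{eq:SL}
\liminf_{n\to\infty}n^{-1}a^n\ln\|n\omega\|_{\T^2}=-\infty,
\end{equation}
then $f$ is $C^0$-rigid with exponential rate.
\end{maintheorem}

As in \cite{AFLXZ,WZ,CWZ}, the task is to show that if the rotation vector of $f^n$ has small length $\eps$, then every disk disjoint from its image is small. In \cite{CWZ} this is done with the first return map to the disk, its integer displacements, chains of disks, a lattice point count, Kac's lemma and an implicit inequality for the mean return time.

We use none of these and work in the plane. By Brouwer's lemma, the first $1/\eps$ iterates of the lifted disk are pairwise disjoint. By \eqref{eq:dev}, they lie in a disk of radius $O((n/\eps)^\delta)$. Comparing areas finishes the estimate. This kind of count is familiar from the criteria of Conze and Schmidt for recurrence of planar cocycles growing more slowly than $\sqrt n$; see \cite{Sch}.

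The second result is \cite[Theorem 2]{CWZ}. Its arithmetic condition is recalled in Section~\ref{sec:arith}.

\begin{maintheorem}\label{thm:2}
Let $f$ be an area-preserving semi-irrational pseudo-rotation of class $C^k$, $2\le k<\infty$, with $(C,\delta)$-deviation, where $\delta<\frac12$. If $\omega$ is of strong non-Brjuno type, then $f$ is $C^{k-1}$-rigid with superpolynomial rate.
\end{maintheorem}

Here one also needs a bound on $\|Df^n\|$. In \cite{CWZ} it is quoted from \cite[Theorem C]{AFLXZ}, which rests on an effective form of Katok's closing lemma (see \cite{WY} for a recent H\"older version). That lemma produces a hyperbolic periodic point on an arbitrary surface. We only need some periodic point on the flat torus, and we prove this case in about a page.

Finally, let $T_{\alpha,h}(x,y)=(x+\alpha,y+h(x))$, with $\alpha$ irrational and $h:\T\to\T$ continuous. The \emph{irrationality measure} $\mu(\alpha)$ is the supremum of the $s$ such that $\|q\alpha\|_\T<q^{1-s}$ for infinitely many integers $q\ge1$.

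\begin{maintheorem}\label{thm:3}
Let $h$ be $a$-H\"older of degree zero, $a\in(0,1]$, and let $T_{\alpha,h}$ have $(C,\delta)$-deviation, $\delta\in[0,1)$. If
\[
\mu(\alpha)>\frac1a+\frac1{1-\delta},
\]
then $T_{\alpha,h}$ is $C^0$-rigid with polynomial rate.
\end{maintheorem}

This contains \cite[Theorem 3]{CWZ}, whose threshold
\[
1+\frac{1+a\delta}{a(1-\delta)}=\frac1{a(1-\delta)}+\frac1{1-\delta}
\]
equals ours for $\delta=0$ and is larger otherwise. The proof there uses a second free-disk estimate. Ours uses one identity for Birkhoff sums and no topology.

\begin{remark}
Theorems~\ref{thm:1} and~\ref{thm:2} remain true for all $\delta<1$. This needs a slightly longer count, which we leave to Appendix~\ref{app}.
\end{remark}

\subsection{From rigidity to M\"obius disjointness}

Sarnak's conjecture \cite{Sar} predicts that a zero-entropy homeomorphism $T$ of a compact metric space $X$ is \emph{M\"obius disjoint}, meaning that
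\[
\frac1N\sum_{n\le N}\varphi(T^nx)\,\mu_{\mathrm{Mob}}(n)\to0\qquad(\varphi\in C(X),\ x\in X),
\]
where $\mu_{\mathrm{Mob}}$ is the M\"obius function. Kanigowski, Lema\'nczyk and Radziwi\l\l{} \cite{KLR} derived this property from polynomial rigidity, and De Faveri \cite{DF} applied their criterion to $C^{1+\eps}$ skew products. As observed in \cite{CWZ}, it also gives the following.

\begin{maincorollary}\label{cor}
The maps in Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are M\"obius disjoint.
\end{maincorollary}

\subsection*{Organization}

Section~\ref{sec:pre} fixes notation and deduces Corollary~\ref{cor}. Section~\ref{sec:pr} contains the area comparison, followed by the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}. Section~\ref{sec:skew} treats skew products. For Theorem~\ref{thm:1} alone, it is enough to read Section~\ref{sec:iter} and Section~\ref{sec:pr} up to the end of Section~\ref{sec:holder}.

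\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

The open Euclidean disk with centre $x$ and radius $r$ is $B(x,r)$. The distance from $x$ to $\Z^m$ is $\|x\|_{\T^m}$, and $d$ is the induced metric on $\T^2$. Unlabelled norms of functions and derivatives are supremum norms. We write $X\ll Y$ for $X=O(Y)$.

\subsection{Arithmetic of rotation vectors}\label{sec:arith}

The continued fraction denominators $q_i$ of an irrational $\beta$ grow at least geometrically and satisfy $\|q_i\beta\|_\T\le1/q_{i+1}$. One calls $\beta$ \emph{non-Brjuno} if $\sum_i(\ln q_{i+1})/q_i=\infty$.

A semi-irrational $\omega$ is of \emph{strong non-Brjuno type} if its character frequency $\beta$ is non-Brjuno. By the definition of $\beta$ in \cite[Section 2.3]{WZ}, a matrix in $\mathrm{SL}(2,\Z)$ sends a positive integer multiple of $\omega$ to $(\beta,0)$ modulo $\Z^2$. All we use is the resulting relation
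\begin{equation}\label{eq:semi}
\ell\omega\equiv\beta v\pmod{\Z^2}\qquad\text{for some integer $\ell\ge1$ and some $v\in\Z^2\setminus\{0\}$.}
\end{equation}

\subsection{Deviation of the iterates}\label{sec:iter}

Let $f$ be an area-preserving irrational pseudo-rotation with $(C,\delta)$-deviation. For $n\ge1$, choose $p_n\in\Z^2$ nearest to $n\omega$ and put
\[
\eps_n=|n\omega-p_n|=\|n\omega\|_{\T^2}\in(0,1),\qquad G_n=F^n-p_n.
\]
Then $G_n$ is a lift of $f^n$. It preserves orientation and area, and $G_n^i=F^{in}-ip_n$. So \eqref{eq:dev} gives
\begin{equation}\label{eq:move}
|G_n^i(x)-x|\le i\eps_n+C(in)^\delta\qquad(x\in\R^2,\ i\ge1).
\end{equation}
If $F^n(x)=x+p$ with $p\in\Z^2$, then iterating gives $\omega=p/n\in\Q^2$. Hence $f$ has no periodic point and $G_n$ has no fixed point.

\subsection{A criterion for M\"obius disjointness}

\begin{theorem}[{\cite[Theorem 1.1]{KLR}}]\label{thm:KLR}
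Let $T$ be a homeomorphism of a compact metric space $X$. Suppose there are $\eta>0$ and $n_j\to\infty$ such that
\[
\sum_{|i|\le n_j^\eta}\|\varphi\circ T^{in_j}-\varphi\|_{L^2(\nu)}^2\to0
\]
for every invariant probability measure $\nu$ and every $\varphi$ in a dense subset of $C(X)$. Then $T$ is M\"obius disjoint.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor}]
Each map $T$ in question has $d_{C^0}(T^{n_j},\id)\ll n_j^{-2\eta}$ for some $\eta>0$. By the triangle inequality, $d_{C^0}(T^{in_j},\id)\ll n_j^{-\eta}$ for $|i|\le n_j^\eta$. For Lipschitz $\varphi$, the sum in Theorem~\ref{thm:KLR} is therefore $O(n_j^{-\eta})$.
\end{proof}

\section{Proofs for general pseudo-rotations}\label{sec:pr}

A set $U$ is \emph{free} for a map $G$ if $G(U)\cap U=\emptyset$. The only result quoted in the proof of Theorem~\ref{thm:1} is the following classical fact. It is the one-disk case of Franks' lemma \cite[Proposition 1.3]{Fra}.

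\begin{lemma}[Brouwer]\label{lem:brouwer}
Let $G$ be an orientation-preserving homeomorphism of $\R^2$ without fixed points. If an open topological disk $U$ is free for $G$, then the sets $G^i(U)$, $i\in\Z$, are pairwise disjoint.
\end{lemma}

\begin{lemma}\label{lem:key}
In the setting of Section~\ref{sec:iter}, put
\[
r_n=(C+2)\,n^\delta\eps_n^{1/2-\delta}.
\]
If $r_n\le1$, then no disk $B(x,r_n)$ is free for $G_n$.
\end{lemma}

\begin{proof}
Suppose that $U=B(x,r_n)$ is free. The sets $G_n^i(U)$ with $0\le i\le1/\eps_n$ are pairwise disjoint by Lemma~\ref{lem:brouwer}. There are more than $1/\eps_n$ of them, so their total area exceeds $\pi r_n^2/\eps_n$. By \eqref{eq:move}, they lie in the disk about $x$ of radius
\[
r_n+1+C(n/\eps_n)^\delta\le(C+2)(n/\eps_n)^\delta=r_n/\sqrt{\eps_n}.
\]
This disk has area at most $\pi r_n^2/\eps_n$, a contradiction.
\end{proof}

For $\delta<\frac12$ we will use only the crude bound
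\begin{equation}\label{eq:r}
r_n\le c\,n\,\eps_n^{\kappa}\qquad\text{with constants }c\ge1,\ \kappa>0.
\end{equation}

\subsection{H\"older case}\label{sec:holder}

We pass from free disks to displacement as in \cite{AFLXZ}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $M\ge1$ be a H\"older constant of $f$. By induction, $d(f^nz,f^nz')\le M^nd(z,z')^{a^n}$. By \eqref{eq:SL}, there are $n=n_j\to\infty$ with $\eps_n^{a^n}\le e^{-jn}$. Then $r_n^{a^n}\le cne^{-\kappa jn}\to0$, so for large $j$ we have $r_n\le r_n^{a^n}<\frac12$.

Given $z\in\T^2$, Lemma~\ref{lem:key} provides a point $z'$ such that $z'$ and $f^nz'$ are both within $r_n$ of $z$. Hence
\[
d(f^nz,z)\le d(f^nz,f^nz')+r_n\le2M^nr_n^{a^n}\le2cnM^ne^{-\kappa jn}.
\]
For large $j$, the right side is at most $e^{-n}$.
\end{proof}

\begin{remark}
The same count recovers the area estimate \cite[Lemma 3.2]{CWZ}. Let $U$ be an open topological disk of diameter at most $1$, free for $G_1$, and put $X=\eps_1^{-1/(1-\delta)}$. Its iterates up to time $X$ lie in a disk of radius $(C+2)X^\delta$. So $U$ has area at most $\pi(C+2)^2\eps_1^{(1-2\delta)/(1-\delta)}$.
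\end{remark}

\subsection{Semi-irrational case}

Let $f$ be as in Theorem~\ref{thm:2}, so that $\det Df=1$, and put
\[
\Gamma(n)=\max_{0\le i\le n}\|Df^i\|,\qquad\gamma(n)=\frac{\ln\Gamma(n)}{n}.
\]
We need two lemmas on derivatives.

\begin{lemma}\label{lem:higher}
There is a constant $K$ such that $\|D^mf^i\|\le(2n\Gamma(n))^K$ whenever $1\le m\le k$, $n\ge1$ and $0\le i\le n$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. For $m\ge2$, the chain rule gives $D^mf^{j+1}=(Df\circ f^j)D^mf^j+W_j$. Here $W_j$ is a fixed polynomial in the derivatives of $f$, evaluated at $f^j$, and the derivatives of $f^j$ of orders $1,\dots,m-1$. Since $D^mf^0=0$,
\[
D^mf^i=\sum_{j<i}(Df^{i-1-j}\circ f^{j+1})\,W_j.
\]
This has norm at most $n\Gamma(n)\max_{j<n}\|W_j\|$. By the induction hypothesis, $\|W_j\|$ is at most a fixed power of $2n\Gamma(n)$.
\end{proof}

The next statement is a special case of the closing lemma of \cite{AFLXZ}. Selecting a nearly closed orbit segment and placing boxes along it are ideas from that paper. We follow one tangent vector instead of two and give the box sizes by explicit formulas. We then close the orbit by the usual shadowing scheme and Brouwer's fixed point theorem, so that no estimates on angles or cones are needed.

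\begin{lemma}\label{lem:closing}
Let $g$ be a $C^2$ diffeomorphism of $\T^2$ with $\det Dg=1$ and without periodic points. Suppose that $\|Dg\|\le A$ and $\|D^2g\|\le L$, where $2^{10}\le A\le L$. Then $\|Dg^N\|\le A^{0.99N}$ for all $N\ge L^{30}$.
\end{lemma}

\begin{proof}
Otherwise there are an orbit $x_i=g^i(x_0)$, unit vectors $e_i$ and numbers $\lambda_i\in(0,A]$ such that
\[
Dg(x_i)e_i=\lambda_ie_{i+1},\qquad\lambda_0\cdots\lambda_{N-1}>A^{0.99N}.
\]
Write $A=b^{10}$, so that $b\ge2$.

\emph{Step 1: a nearly closed segment.} The numbers $d_i=10-\log_b\lambda_i$, $0\le i<N$, are nonnegative and have sum less than $N/10$. For integers $0\le s<t\le N$, call the interval $[s,t]$ \emph{bad} if $d_s+\dots+d_{t-1}>t-s$. Take a minimal family of bad intervals covering all the others. It covers each point at most twice, so its total length is less than $N/5$, and it contains fewer than $2N/5$ integers. Thus more than $N/2$ integers of $[0,N]$ lie in no bad interval.

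Cut $\T^2\times S^1$ into at most $28L^{27}<N/2$ cells of diameter at most $L^{-9}$ in each factor. For two of these integers, the pairs $(x_i,e_i)$ fall in the same cell. Shift the indices so that these two are $0$ and $m\ge1$. Then
\begin{equation}\label{eq:close}
d(x_0,x_m)\le L^{-9},\qquad|e_0-e_m|\le L^{-9}.
\end{equation}
Moreover, every initial or final segment of $\lambda_0,\dots,\lambda_{m-1}$ has geometric mean in $[b^9,b^{10}]$.

\emph{Step 2: the boxes.} Let $\Lambda\in[b^9,b^{10}]$ be the geometric mean of the whole sequence. For $0\le i\le m$, put
\[
P_i=\lambda_0\cdots\lambda_{i-1}\Lambda^{-i},\qquad w_i=b^{-\min(i,m-i)}.
\]
The initial segments give $|\log_bP_i|\le i$, and the final ones give $|\log_bP_i|\le m-i$. Hence $w_i\le P_i\le w_i^{-1}$. Define
\[
u_i=L^{-5}P_iw_i^5,\qquad v_i=L^{-8}P_i^{-1}w_i^7,\qquad R_i=[-u_i,u_i]\times[-v_i,v_i].
\]
Then $R_m=R_0$, $u_i\le L^{-5}$, and
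\begin{equation}\label{eq:box}
v_i\le L^{-3}u_i,\qquad u_i^2\le L^{-2}v_i,\qquad
\frac{u_{i+1}}{\lambda_i}\le\frac{u_i}4,\qquad\frac{v_i}{\lambda_i}\le\frac{v_{i+1}}4.
\end{equation}
The first two inequalities restate $w_i\le P_i\le w_i^{-1}$. The last two follow from $P_{i+1}/P_i=\lambda_i/\Lambda$, $w_{i+1}/w_i\in[b^{-1},b]$ and $b^7/\Lambda\le\frac14$.

\emph{Step 3: closing.} Near $x_i$, $0\le i<m$, use the coordinates $(\xi,\eta)\mapsto x_i+\xi e_i+\eta e_i^\perp$. Near $x_m$, use those of $x_0$. Since $\det Dg=1$, on $R_i$ the map $g$ takes the form
\[
(\xi,\eta)\mapsto(\lambda_i\xi+\tau_i\eta,\ \eta/\lambda_i)+E_i(\xi,\eta),\qquad\lambda_i,\ \lambda_i^{-1},\ |\tau_i|\le L.
\]
By \eqref{eq:box}, the Taylor remainder is at most $Lu_i^2\le v_i/L\le v_{i+1}/4$. For $i=m-1$, the error $E_i$ also includes the change from the frame at $x_m$ to the frame at $x_0$. The image of the box lies within distance $1$ of $x_m$, so by \eqref{eq:close} this adds at most $2L^{-9}\le v_m/4$. In all cases, $E_i=(E_i^1,E_i^2)$ satisfies $|E_i|\le v_{i+1}/2$ on $R_i$.

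With indices modulo $m$, define a continuous map on $R_0\times\dots\times R_{m-1}$ by
\[
\xi_i'=\frac{\xi_{i+1}-\tau_i\eta_i-E_i^1(\xi_i,\eta_i)}{\lambda_i},\qquad
\eta_{i+1}'=\frac{\eta_i}{\lambda_i}+E_i^2(\xi_i,\eta_i).
\]
By \eqref{eq:box}, $|\xi_i'|\le(\frac14+\frac1L+\frac18)u_i$ and $|\eta_{i+1}'|\le(\frac14+\frac12)v_{i+1}$. The product of the boxes is therefore mapped into itself, and there is a fixed point. At a fixed point, the displayed equations say that $g$ sends $(\xi_i,\eta_i)$ to $(\xi_{i+1},\eta_{i+1})$ for every $i$ modulo $m$. This is a periodic orbit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The map $f^\ell$ has $(C\ell^\delta,\delta)$-deviation, and it suffices to prove the conclusion for it. So we may assume $\ell=1$ in \eqref{eq:semi}.

Apply Lemma~\ref{lem:closing} to $g=f^n$ with $A=2^{10}\Gamma(n)$. By Lemma~\ref{lem:higher} and $\Gamma(n)\le\Gamma(1)^n$, we may take $L=L_0^n$ for a constant $L_0$. We get $\|Dg^N\|\le A^{0.99N+L^{30}}$ for every $N\ge0$. Division with remainder then gives $\Gamma(n')\le A^{0.99n'/n+L^{30}+1}$. Consequently there is a constant $H$ such that
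\begin{equation}\label{eq:gap}
\gamma(n')\le0.995\,\gamma(n)+7/n\qquad\text{whenever }n'\ge H^n.
\end{equation}

We now select denominators of $\beta$, adapting \cite[Lemma 3.2]{AFLXZ}. Let $Q_1<Q_2<\cdots$ list those $q_i$ with $q_{i+1}>\exp\sqrt{q_i}$, and let $Q_j^+$ be the denominator following $Q_j$. The remaining $q_i$ contribute at most $\sum q_i^{-1/2}<\infty$ to the Brjuno series, so
\[
\sum_j\frac{\ln Q_j^+}{Q_j}=\infty.
\]
On the other hand, $Q_{j+1}\ge Q_j^+>\exp\sqrt{Q_j}$, whence $Q_{j+2}\ge H^{Q_j}$ for large $j$. Summing \eqref{eq:gap} over the pairs $(n,n')=(Q_j,Q_{j+2})$ gives
\[
\sum_j\frac{\ln\Gamma(Q_j)}{Q_j}=\sum_j\gamma(Q_j)<\infty.
\]
Therefore $\ln\Gamma(Q_j)=o(\ln Q_j^+)$ along a subsequence.

Along this subsequence, write $n=Q_j$ and $X=Q_j^+$. Then $\Gamma(n)=X^{o(1)}$, $n<(\ln X)^2$ and $\eps_n\le|v|/X$. By \eqref{eq:r}, $r_n\le X^{-\kappa+o(1)}$. Consider the periodic map $\psi=G_n-\id$. Lemma~\ref{lem:key}, used as in the proof of Theorem~\ref{thm:1}, and Lemma~\ref{lem:higher} give
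\[
\|\psi\|_{C^0}\le(1+\Gamma(n))r_n\le X^{-\kappa+o(1)},\qquad\|\psi\|_{C^k}\le X^{o(1)}.
\]
By the Landau--Kolmogorov interpolation inequality,
\[
\|\psi\|_{C^{k-1}}\ll\|\psi\|_{C^0}^{1/k}\,\|\psi\|_{C^k}^{1-1/k}\le X^{-\kappa/k+o(1)}\ll\exp\Bigl(-\frac{\kappa\sqrt n}{2k}\Bigr).\qedhere
\]
\end{proof}

\section{Proof for skew products}\label{sec:skew}

If $\|q\alpha\|_\T$ is small, a Birkhoff sum of length $Nq$ consists of $N$ nearly equal sums of length $q$. The deviation bound makes the total sublinear in $N$, so each of them is small.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Since $h$ has degree zero, it has an $a$-H\"older lift $\tilde h:\T\to\R$. Let $M$ be its H\"older constant, and let $(\alpha,\beta)$ be the corresponding rotation vector. Put
\[
S_n(x)=\sum_{0\le i<n}\bigl(\tilde h(x+i\alpha)-\beta\bigr).
\]
Then $\|S_n\|\le Cn^\delta$ by \eqref{eq:dev}, and $S_n$ has H\"older constant at most $Mn$. The identity
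\[
NS_q(x)=S_{Nq}(x)+\sum_{0\le i<N}\bigl(S_q(x)-S_q(x+iq\alpha)\bigr)
\]
gives, for all integers $q,N\ge1$,
\begin{equation}\label{eq:skew}
\|S_q\|\le Cq^\delta N^{\delta-1}+Mq\bigl(N\|q\alpha\|_\T\bigr)^a.
\end{equation}
Since $\mu(\alpha)-1>\frac1a+\frac\delta{1-\delta}$, there are $\eta>0$ and infinitely many $q$ with
\[
\|q\alpha\|_\T\le q^{-\frac1a-\frac\delta{1-\delta}-2\eta}.
\]
For these $q$, take $N=\lceil q^{\frac\delta{1-\delta}+\eta}\rceil$. The two terms in \eqref{eq:skew} are at most $Cq^{-(1-\delta)\eta}$ and $2Mq^{-a\eta}$. Hence $\|q\alpha\|_\T+\|S_q\|\ll q^{-2\sigma}$ for some $\sigma>0$.

It remains to remove the vertical drift $\beta$, which we do as in \cite[Proposition 6.1]{DF} and \cite{CWZ}. Dirichlet's theorem gives an integer $1\le\ell\le q^\sigma$ with $\|\ell q\beta\|_\T\le q^{-\sigma}$. Since $\|S_{\ell q}\|\le\ell\|S_q\|$,
\[
d_{C^0}(T_{\alpha,h}^{\ell q},\id)\le\ell\|q\alpha\|_\T+\ell\|S_q\|+\|\ell q\beta\|_\T\ll q^{-\sigma}\le(\ell q)^{-\sigma/(1+\sigma)}.\qedhere
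\]
\end{proof}

\appendix

\section{All deviation exponents below one}\label{app}

The proofs of Theorems~\ref{thm:1} and~\ref{thm:2} use $\delta<\frac12$ only to obtain radii $r_n$ that satisfy \eqref{eq:r} and such that, once $r_n<\frac12$, no disk of radius $r_n$ is free for $G_n$. The following lemma supplies such radii in general. Thus both theorems, and with them Corollary~\ref{cor}, hold for every $\delta\in[0,1)$.

\begin{lemma}
In the setting of Section~\ref{sec:iter}, put $r_n=2\bigl((C+3)n^\delta\eps_n^{1-\delta}\bigr)^{1/2}$. If $r_n<\frac12$, then no disk $B(x,r_n)$ is free for $G_n$.
\end{lemma}

Here we need the full form of Franks' lemma \cite[Proposition 1.3]{Fra}. For $G$ as in Lemma~\ref{lem:brouwer}, it says that there is no sequence $U_0,\dots,U_m=U_0$, $m\ge1$, of free open disks, any two equal or disjoint, in which a positive iterate of each disk meets the next. The first paragraph of the proof is the $\Z^2$ version of Franks' argument on positively and negatively returning disks, which also underlies \cite{AFLXZ,WZ}.

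\begin{proof}
Write $G=G_n$ and $\eps=\eps_n$, and suppose that $U=B(x,r_n)$ is free. Its integer translates are free and pairwise disjoint. Let $\mathcal P$ be the set of $l\in\Z^2$ such that a positive iterate of $U$ meets $U+l$. By Franks' lemma, no nonempty sum of elements of $\mathcal P$, with repetitions allowed, is zero. As these elements are integer vectors, $0$ is not in the convex hull of $\mathcal P$. So there is a unit vector $e$ with $\langle e,l\rangle\ge0$ for all $l\in\mathcal P$.

Say that $y\in\R^2$ \emph{visits} $l\in\Z^2$ at time $i$ if $G^i(y)\in U+l$. The points visited by $y$ at different times are distinct, and their heights $\langle e,l\rangle$ never decrease. Let $N=\lceil1/\eps\rceil$ and split the times $0\le i<mN$ into $m$ consecutive blocks of length $N$. Let $w_j$ be the gain in height from the first to the last visit in the $j$th block, with $w_j=0$ if there is no visit. By monotonicity and \eqref{eq:move},
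\[
w_1+\dots+w_m\le1+mN\eps+C(mNn)^\delta.
\]

Put $R=(C+3)(n/\eps)^\delta$. By \eqref{eq:move}, the points visited in the $j$th block are at most $R-1$ apart. The open disks of diameter $1$ centred at them are disjoint and fit in an $R\times(w_j+1)$ rectangle. So this block contains at most $2R(w_j+1)$ visits.

Since $f$ preserves area, the total number of visits has mean $mN\pi r_n^2$ over $y\in[0,1)^2$. Therefore
\[
mN\pi r_n^2\le2R\bigl(m+1+mN\eps+C(mNn)^\delta\bigr).
\]
Dividing by $mN$ and letting $m\to\infty$ gives $\pi r_n^2\le4R\eps=r_n^2$, a contradiction.
\end{proof}

\end{document}
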